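# Thresholds, uniqueness and coexistence of self-similar blow-up profiles for $u_t=\Delta u^m+|x|^\sigma u^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1\le p<m$, Iagar, Latorre and Sánchez conjectured that a single value of $\sigma$ separates the self-similar solutions that blow up everywhere from those that blow up only at space infinity. We disprove this for $N\le3$ and $p$ close to $m$. The two kinds of solution then coexist, and for $N=2,3$ there are arbitrarily many critical values of $\sigma$. We prove the conjecture for $p=1$ in every dimension, with threshold $\sqrt{2(mN-N+2)}$, and bound the thresholds explicitly for all $p$. We also prove that the profile is unique for $\sigma\le0$ in every dimension.

## 1. Known and new results

Let $N\ge1$ and $1\le p<m$. Put
$$k=m-1,\quad \theta=\frac{p-1}{k},\quad \mu=\sigma+2\theta,\quad \alpha=\frac{\sigma+2}{k\mu},\quad \beta=\frac{1-\theta}{\mu}.$$
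We always assume $\mu>0$ and $\sigma>-N$. Note that $k\alpha=1+2\beta$.

The function $u=(T-t)^{-\alpha}f(\xi)$, with $\xi=|x|(T-t)^\beta$, solves $u_t=\Delta u^m+|x|^\sigma u^p$ when
$$\Delta F+\beta\xi f'-\alpha f+\xi^\sigma f^p=0,\qquad F=f^m,\quad \Delta F=F''+\tfrac{N-1}{\xi}F'. \tag{1}$$
Define
$$S=\sqrt{2(kN+2)},\quad \Lambda=k(N+2)+4,\quad M=m+1+\frac\Lambda S,\quad \sigma_c=\frac{2k(N-1)}{3m+1}.$$

A *profile* is a positive solution of (1) on a bounded interval $(0,R)$, with $f(R)=F'(R)=0$, which has one of the following behaviours as $\xi\to0$.

- **Type A:** $f(0)\in(0,\infty)$ and $\xi^{N-1}F'\to0$.
- **Type B:** $f^k\sim k\xi^2/(mS^2)$.
- **Type C:** $f\sim K\xi^{(\sigma+2)/(m-p)}$ for some $K>0$.

These are the "good profiles with interface" of [1]. For types A and B the blow-up set of $u$ is $\mathbb R^N$. For type C, $u$ blows up only at space infinity.

Let $\Sigma_A,\Sigma_B,\Sigma_C$ be the sets of $\sigma$ for which a profile of the given type exists, and put
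$$\sigma_0=\inf(\Sigma_B\cup\Sigma_C),\qquad \sigma_1=\sup(\Sigma_A\cup\Sigma_B).$$

### Previous results

Iagar, Latorre and Sánchez [1, Theorems 1.2 and 1.3] proved that a profile always exists, that $0<\sigma_0\le\sigma_1<\infty$, and that $\Sigma_B\ne\emptyset$. This extended the one-dimensional papers [2, 3]. Their thresholds are not explicit. They **conjectured that $\sigma_0=\sigma_1$**, so that $\Sigma_B$ is a single point. The recent paper [6] still uses the classification in this form, and I know of no later improvement.

For $p=N=1$, an explicit type B profile at $\sigma=S$ is given in [2]. For $\sigma=0$, existence is classical [7, Chapter IV]. To my knowledge, uniqueness was known only for $\sigma=0$ and $N=1$ (see [7]).

The exponent $\sigma_c$, and the difference between $N\le3$ and $N\ge4$, were found in [4] for the limit case $p=m$.

### New results

**Theorem 1 (the conjecture is false).** Fix $m>1$.

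(a) Let $N\ge1$ and $\sigma>\sigma_c$. Then $\sigma\in\Sigma_C$ for all $p<m$ close enough to $m$.

(b) Let $N\le3$. There is $\eta>0$ such that $[\sigma_c,\sigma_c+\eta]\subset\Sigma_A$ whenever $m-\eta<p<m$.

(c) Let $N\in\{2,3\}$. For every $n$, the set $\Sigma_B$ has at least $n$ elements for all $p<m$ close enough to $m$.

Thus, for $N\le3$, the same equation can have self-similar solutions with both blow-up sets.

**Theorem 2 (explicit thresholds).** Let $\tau_0=\min\{\sigma_c,\,2k/(m+1)\}$.

(i) If $\sigma\le\theta\tau_0$, or if $\sigma<(1-\theta)S-2\theta$, every profile has type A.

(ii) If $\sigma>(1+\sqrt{\theta M}+\theta M)S-2\theta$, every profile has type C.

(iii) If $p=1$, the conjecture holds with $\sigma_0=\sigma_1=S$. At $\sigma=S$ there is exactly one profile:
$$f^{m-1}=\frac{k\,\xi^2}{mS^2}\Big(1-\frac kM\,\xi^S\Big).$$

For $N\le3$ we have $\tau_0=\sigma_c$. Theorems 1 and 2 then give
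$$\lim_{p\uparrow m}\sigma_0=\sigma_c<\liminf_{p\uparrow m}\sigma_1\qquad(N\le3).$$
So the lower bound in (i) is sharp at $p=1$ and, for $N\le3$, as $p\uparrow m$.

**Theorem 3 (uniqueness).** If $\sigma\le0$, there is exactly one profile. This includes the unweighted equation $u_t=\Delta u^m+u^p$, $1<p<m$, in every dimension.

The only result of [1] used in the proofs is the existence half of Theorem 3.

## 2. Preliminaries

We also allow $p=m$ in (1), where $\beta=0$ and $\alpha=1/k$. A dot denotes $d/ds$, with $s=\ln\xi$. Put
$$v=\frac mk f^k,\quad Z=\xi^\sigma f^{p-1},\quad y=\frac{\dot f}{f},\quad \omega=\frac{\xi^2}{mf^k},\quad \zeta=\omega Z,\quad \gamma=\alpha-\beta y.$$
Then $y/\omega=v'/\xi$, and (1) becomes
$$\dot y=-my^2-(N-2)y+\omega\gamma-\zeta,\qquad \dot\omega=(2-ky)\omega,\qquad \dot\zeta=k\mu\gamma\,\zeta. \tag{2}$$
We also use the flux
$$J=\xi^{N-1}F'+\beta\xi^Nf=\xi^{N-1}f\,(v'+\beta\xi),\qquad J'=\xi^{N-1}f\,(\alpha+N\beta-Z). \tag{3}$$

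A *datum* is a tuple $(p,\sigma,\xi_1,f(\xi_1),f'(\xi_1))$ with $\xi_1>0$ and $f(\xi_1)>0$. Its solution is positive on a maximal interval $[\xi_1,R)$, with $R\le\infty$.

The system (3) for $(F,J)$ has at most linear growth. Hence $F$ and $J$ are Lipschitz on bounded parts of $[\xi_1,R)$, locally uniformly in the datum. If $R<\infty$, then $f(R)=0$ and $F'(R)\le0$. We say that the solution *crosses* if $F'(R)<0$, and *has an interface* if $F'(R)=0$.

By continuous dependence, $R$ is lower semicontinuous. The Lipschitz bound and the inequality $F'\le\xi^{1-N}J$ show that crossing is an open condition and that $R$ is continuous at crossing data. Hence
$$R\in(0,\infty]\ \text{ is continuous at every datum without an interface.} \tag{4}$$

**Lemma 4.** Let $p<m$ and let $f$ be a positive solution on $(0,R)$.

1. We have $\gamma>0$.
2. At an interface, $v'\to-\beta R$.
3. For types B and C, $0<y<\alpha/\beta$ near $0$.
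4. For type A, as $\xi\to0$: $v'/\xi\to(\alpha-Z(0))/N$ if $\sigma\ge0$, and $v'/\xi\sim-Z/(N+\sigma)$ if $\sigma<0$.

*Proof.* 1. Where $y\ge\alpha/\beta>2/k$, (2) gives $\dot y\le-y^2$. If this happened at some point, $y$ would blow up at a smaller finite $s$.

2. Let $\bar f(\xi)=\max_{[\xi,R]}f$. By (3), $|J|\le C(R-\xi)\bar f$. So near $R$ we have $F'<0$ wherever $f=\bar f$. The maximum defining $\bar f$ therefore cannot be interior, and $f=\bar f$ near $R$. Hence $v'+\beta\xi=O(R-\xi)$.

3. Near $0$ we have $Z=O(\xi^\mu)<\alpha$, so every critical point there is a strict minimum. Since $f(0)=0$, there is none.

4. Integrate (3) from $0$. ∎

We need two continuous families of solutions, for $1\le p\le m$.

*Type A solutions.* For $\sigma\ge0$ and $a>0$, integrating (3) from $0$ gives a contraction on a short interval. Its fixed point is the type A solution $f_a$ with $f_a(0)=a$. It depends continuously on $(a,p,\sigma)$.

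*Type B solutions.* System (2) has the equilibrium $(2/k,S^2/k,0)$. The $(y,\omega)$ block of the linearization has negative trace and positive determinant, and the third eigenvalue is $\mu>0$. So there is one unstable orbit in $\{\zeta>0\}$, and it depends continuously on $(p,\sigma)$. Along it, $\zeta\omega^{\theta-1}$ is a multiple of $e^{\mu s}$. Shifting $s$ so that the multiple is $m^{-\theta}$ gives a type B solution of (1), continuous in $(p,\sigma)$.

## 3. Proof of Theorem 2

### 3.1. The case $\sigma\le\theta\tau_0$

We use a Pohozaev identity; for $p=m$, an identity of this kind is used in [5].

Suppose $f$ is a profile of type B or C. Put $c=m\tau_0/k$ and $\ell=(m+1)\tau_0/k-2\in[-2,0]$. Write (1) as
$$\ddot F+(N-2)\dot F+\xi^2f(\beta y-\alpha)+\xi^{\sigma+2}f^p=0.$$
Multiply by $\xi^\ell(\dot F+cF)$ and integrate in $s$. By Lemma 4 and $f=O(\xi^{2/k})$, all integrals converge and all boundary terms vanish.

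The function $G=\xi^{\ell+2}f^{m+1}$ satisfies $\dot G=\frac{m+1}mG(my+c)$, so $\int G(my+c)=0$. We obtain
$$\Big(N-2-\frac\ell2-c\Big)\!\int\!\xi^\ell\dot F^2+\frac{c\ell(\ell-N+2)}2\!\int\!\xi^\ell F^2+\frac\beta m\!\int\! G(my+c)^2=\frac{m(\sigma-\theta\tau_0)}{m+p}\!\int\! GZ.$$
The first coefficient is nonnegative because $\tau_0\le\sigma_c$. The second is nonnegative because $\ell\le0$, and $c=0$ when $N=1$. The third term is positive. Hence $\sigma>\theta\tau_0$.

### 3.2. A maximum principle

The idea, in the spirit of the Aronson–Bénilan estimate, is to differentiate the equation for the pressure $v$. Put $w=v/\xi^2$ and $h=-\dot w/w=2-ky$. Then
$$k\ddot w+\Lambda\dot w+S^2w+wh^2-\beta h-1+kZ=0,\qquad \dot Z=(\mu-\theta h)Z. \tag{5}$$
For $b>0$ define
$$\pi=w-b\dot w-b^2=w(1+bh)-b^2,\qquad \Pi=\xi^2\pi=(1+2b)v-b\xi v'-b^2\xi^2.$$

Apply $D=1-b\,d/ds$ to (5). Since $b\dot h=\dot\pi/w+h+bh^2$, we have
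$$Dh=-bh^2-\dot\pi/w,\qquad D(wh^2)=-h^2(\pi+b^2)-2h\dot\pi.$$
This gives $k\ddot\pi+(\Lambda-2h+\beta/w)\dot\pi+(S^2-h^2)\pi=\mathcal R$, where
$$\mathcal R=1-S^2b^2+b(b-\beta)h^2+kZ\,(b\mu-1-b\theta h).$$
Substitute $\pi=e^{-2s}\Pi$ and use $4k-2\Lambda+S^2=-4$. The result is
$$k\ddot\Pi+\Big(\Lambda-4k-2h+\frac\beta w\Big)\dot\Pi-\Big((h-2)^2+\frac{2\beta}w\Big)\Pi=\xi^2\mathcal R. \tag{6}$$
Thus **$\mathcal R<0$ at a positive interior maximum of $\Pi$, and $\mathcal R>0$ at a negative interior minimum.**

At a critical point of $\Pi$ we have $b\ddot w=2\pi-hw$. There, (5) multiplied by $1+bh$ reads
$$(1+bh)kZ=g(h)-\pi\,(h-2)(h-h_1), \tag{7}$$
where $h_1=kN+2+k/b$ and
$$g(h)=1-S^2b^2+(\beta+mb+\Lambda b^2)h-b(b-\beta)h^2.$$

For a profile, Lemma 4 gives the following boundary behaviour.

- At the interface, $\Pi(R)=b(\beta-b)R^2$.
- For type A with $\sigma>0$, we have $\Pi(0)>0$ and $\Pi-\Pi(0)=(\frac\alpha{2N}-b^2+o(1))\xi^2$. If $b\le1/S$, then $\frac{\alpha}{2N}>\frac1{2kN}>b^2$.
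- For types B and C, $\Pi(0)=0$. Also $w\to w_0$ as $s\to-\infty$, with $w_0=S^{-2}$ and $w_0=0$ respectively. Along a sequence $\dot w\to0$, so $\pi\to w_0-b^2$ along that sequence.

Consequently $\Pi$ has a positive interior maximum for type A when $\sigma>0$ and $\beta\le b\le1/S$, and for type B when $\beta\le b<1/S$.

*End of the proof of (i).* The condition $\sigma<(1-\theta)S-2\theta$ means $\beta S>1$. Take $b=\beta$. Since $1+\beta h=k\gamma$,
$$\mathcal R=1-S^2\beta^2-k^2\theta Z\gamma<0.$$
For types B and C, $\Pi$ would have a negative interior minimum, which is impossible.

*Proof of (ii).* Here $\sigma>0$. If $\theta=0$, take $b=\beta=1/\sigma<1/S$. Then $\mathcal R=1-S^2\beta^2>0$, which excludes types A and B.

Let $\theta>0$. The hypothesis gives $x:=\mu/S>1$ and $(x-1)^2>\theta Mx$. Put $h_0=(b\mu-1)/(b\theta)$. For $b=1/S$ we have $b-\beta\ge b(x-1)/x>0$, and therefore
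$$b^2h_0\ge b(b-\beta)h_0\ge\frac{b(x-1)^2}{\theta x}>bM\ge\beta+mb+\Lambda b^2.$$
Hence $g(h_0)<0$ and $h_0>M/b>h_1$.

Now fix $b$ slightly below $1/S$, so that $b>\beta$, $g(h_0)<0$ and $h_0>h_1$ still hold. Since $g$ is concave and $g(0)>0$, we have $g<0$ on $[h_0,\infty)$.

For types A and B, $\Pi$ has a positive interior maximum. Since $Z>0$, (7) forces $h<h_0$ there. But then $\mathcal R>0$, a contradiction.

*Proof of (iii).* Parts (i) and (ii) cover $\sigma\ne S$. For $\sigma=S$ take $b=\beta=1/S$, so that $\mathcal R\equiv0$. Type A is excluded as before.

For the other types, $\Pi$ vanishes at both ends, so $\Pi\equiv0$ by (6). Hence $w=S^{-2}(1-C\xi^S)$. For this $w$, equation (5) is equivalent to (7), which reads $(1+bh)k\xi^S=bMh$. This holds exactly when $C=k/M$. ∎

## 4. Proof of Theorem 3

Let $\sigma\le0$, so that $p>1$. A profile exists by [1, Theorem 1.2], and every profile has type A by Theorem 2(i). We use $z=-y$ as an independent variable. The monotonicity of this quantity also plays a role in Kwong's uniqueness proof [8].

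**Step 1: $z>0$.** The energy
$$\tfrac12F'^2+\tfrac m{m+p}\xi^\sigma f^{m+p}-\tfrac{\alpha m}{m+1}f^{m+1}$$
has derivative $-\frac{N-1}\xi F'^2-\beta\xi f'F'+\frac{m\sigma}{m+p}\xi^{\sigma-1}f^{m+p}\le0$. It vanishes at $R$, so it is nonnegative.

Hence $Z>\alpha$ at every critical point, and also at $\xi=0$ if $\sigma=0$. So every critical point is a strict maximum, while $f'<0$ near $0$ by Lemma 4. Thus $f'<0$ on $(0,R)$.

Put $P=\dot z$ and $Q(z)=mz^2-(N-2)z$, and recall that $\gamma=\alpha+\beta z$. By (2), $P=Q+\zeta-\omega\gamma$. Differentiating and eliminating $\omega$ gives $\ddot z=\Phi(z,P,\zeta)$, where
$$\Phi=P\Big[Q'+2+kz+\frac{\beta(P-Q-\zeta)}\gamma\Big]-(2+kz)Q-\big((p-1)z-\sigma\big)\zeta.$$
The key property is
$$\partial_\zeta\Phi<0\quad\text{for } z>0,\ P\ge0. \tag{8}$$

By Lemma 4, $\zeta$ is increasing. As $\xi\to0$, we have $z\to0$ and $P\sim(\sigma+2)z$. As $\xi\to R$, we have $z\to\infty$ and $z/\omega\to\beta$.

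**Step 2: $P>0$.** Suppose $P$ has a first zero $s_1$, and put $z_1=z(s_1)$. Then $\dot P(s_1)\le0$. Equality would give $\ddot P(s_1)=\partial_\zeta\Phi\cdot\dot\zeta<0$, contradicting $P>0$ before $s_1$. So $\ddot z(s_1)<0$.

For $s\le s_1$ write $P=P_*(z)$ and $\zeta=\zeta_*(z)$. Let $s_2>s_1$ be the first return of $z$ to $z_1$.

The function $P-P_*(z)$ is negative just after $s_1$. At any zero in $(s_1,s_2)$ its derivative equals $\Phi(z,P,\zeta)-\Phi(z,P,\zeta_*(z))$, which is negative by (8). So $P<P_*(z)$ on $(s_1,s_2)$, and hence $P(s_2)=0$.

Now (8) gives $\ddot z(s_2)<\ddot z(s_1)<0$. As $s\uparrow s_2$ we have $P>0$ and
$$P^2\sim2|\ddot z(s_2)|(z_1-z),\qquad P_*(z)^2\sim2|\ddot z(s_1)|(z_1-z).$$
This contradicts $P<P_*(z)$.

**Step 3: comparison.** Take two distinct profiles and regard $P_i,\zeta_i,\omega_i$ as functions of $z\in(0,\infty)$. Put $\lambda=\ln(\zeta_1/\zeta_2)$ and $E=P_2-P_1$. By (2) and (8),
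$$\frac{d\lambda}{dz}=\frac{k\mu\gamma}{P_1P_2}E,\qquad \frac{dE}{dz}=c_1\lambda+c_2E,\qquad \frac d{dz}\ln\frac{\omega_1}{\omega_2}=\frac{2+kz}{P_1P_2}E,$$
with $c_1,c_2$ continuous and $c_1>0$. The pair $(\lambda,E)$ never vanishes, because $(z,P,\zeta)$ determines $(\xi,f,f')$.

Suppose $\lambda,E\ge0$ at some point. Then both are positive afterwards. Since $(\omega_1-\omega_2)\gamma=\zeta_1-\zeta_2+E$, the ratio $\omega_1/\omega_2$ then exceeds $1$ and increases. This contradicts $z/\omega_i\to\beta$.

By symmetry, $\lambda E<0$ everywhere. Relabel so that $\lambda>0>E$. Then $\lambda$ is positive and decreasing.

If $\sigma<0$, Lemma 4 gives $\zeta_i\sim(N+\sigma)z$. So $\lambda(0+)=0$, a contradiction.

If $\sigma=0$, then $dP/dz=\Phi/P$, (8) and $\zeta_1>\zeta_2$ give, as $z\to0$,
$$\frac{d\ln|E|}{dz}\le\frac\beta\gamma+\frac{(2+kz)Q+(p-1)z\zeta_2}{P_1P_2}=\frac{2-N+o(1)}{2z}\le\frac3{4z}.$$
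So $z^{-3/4}|E|$ is positive and nonincreasing near $0$. This contradicts $E=O(z)$. ∎

## 5. Proof of Theorem 1

### 5.1. Tools

**Lemma 5 (dead core).** Given $b_0,c,\delta>0$, there is $\varepsilon>0$ with the following property. If $G\in C^2[x_0-\delta,x_0+\delta]$ satisfies $0\le G\le\varepsilon$ and $G''+b(x)G'\ge cG^{1/m}$ with $|b|\le b_0$, then $G(x_0)=0$.

*Proof.* For small $\kappa>0$, the function $\bar G=\kappa|x-x_0|^{2m/k}$ satisfies the reverse differential inequality. So $G-\bar G$ has no positive interior maximum. Take $\varepsilon=\kappa\delta^{2m/k}$. ∎

Among data with $1<p\le m$, $\sigma\ge0$ and $f'(\xi_1)<0$, define three sets:

- $\mathcal D$: $R<\infty$ and $f'<0$ on $[\xi_1,R)$;
- $\mathcal X$: the data in $\mathcal D$ that cross;
- $\mathcal T$: $f'>0$ somewhere in $(\xi_1,R)$.

Call a compact path of data *admissible* if it lies in $\mathcal D\cup\mathcal T$, with one end in $\mathcal X$ and the other in $\mathcal T$.

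**Lemma 6.** The set $\mathcal D\cup\mathcal T$ is open. Every path uniformly close to an admissible path has an interior point whose solution has an interface.

*Proof.* Take a datum in $\mathcal D$, and $\xi'<R$ with $f(\xi')$ very small. A nearby datum outside $\mathcal T$ has $f'<0$ up to $\xi'$ and $f'\le0$ afterwards. On $[\xi',\min\{R,\xi'+2\})$ it therefore satisfies
$$F''\ge\Delta F\ge\tfrac\alpha2F^{1/m}.$$
Lemma 5 gives $R\le\xi'+2$, and strict convexity gives $f'<0$. So this datum lies in $\mathcal D$.

The sets $\mathcal X$ and $\mathcal T$ are open and disjoint. Hence nearby paths are admissible, and by connectedness they meet $\mathcal D\setminus\mathcal X$. ∎

**The equation at $p=m$.** For $\tau\ge0$ put $\nu=m\tau/k$, $V=(k\xi^\tau)^{m/k}F$ and $r=\frac2{\tau+2}\xi^{(\tau+2)/2}$. Then (1) becomes
$$V_{rr}+\frac drV_r+\Big(\xi^{\sigma-\tau}+\frac e{r^2}\Big)V=V^{1/m}, \tag{9}$$
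where
$$d=\frac{(3m+1)(\sigma_c-\tau)}{k(\tau+2)},\qquad e=\frac{4\nu(\nu-N+2)}{(\tau+2)^2}.$$
For $N=1$ and $\tau=\sigma_c=0$ we have $e=0$. For $N=2,3$ and $\tau\ge\sigma_c$ we have $e>0$.

Write $W$ for $V$ when $\tau=\sigma_c$. Then $W_{rr}+qW=W^{1/m}$, with $q=\xi^{\sigma-\sigma_c}+e/r^2$. The energy
$$\mathcal E=\tfrac12W_r^2+\tfrac12qW^2-\tfrac m{m+1}W^{1+1/m}\qquad\text{satisfies}\qquad \mathcal E_r=\tfrac12q_rW^2. \tag{10}$$
This holds for every nonnegative $C^2$ solution. We use three facts.

- **(E1)** If $R<\infty$, then $\mathcal E(R)\ge0$, with strict inequality exactly when the solution crosses.
- **(E2)** If $F$ and $\xi F'$ are $O(\xi^{2m/k})$ at $0$, then $\mathcal E(0+)=0$.
- **(E3)** If $\mathcal E\ge0$ and $q\ge q_0>0$ on $(\xi_1,R)$, then $\phi=W^{k/(2m)}$ is strictly concave in $r$ there, and $R<\infty$.

The first two are immediate. The third follows by Sturm comparison from
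$$\phi_{rr}=-\Big(\frac k{2m}\Big)^2q\,\phi-\frac{k(m+1)}{2m^2}\,\frac{\mathcal E}{W^2}\,\phi.$$

### 5.2. Proof of (a)

Fix $\sigma>\sigma_c$ and $Z_0=1/(2mk)$. Take $p<m$ so close to $m$ that $\beta\le1/4$. Below, $\rho_0$ is large and independent of $p$.

**Step 1: a continuous family of type C solutions.** For $\rho\ge\rho_0$ prescribe $Z(\rho)=Z_0$. Then $f(\rho)\le1$ and $\omega(\rho)\ge\rho^2/m$. Solve backwards, starting with $y(\rho)$ in $I=[3/k,\alpha/\beta]$.

While $y\in I$ we have $Z\le Z_0$ and $\omega\ge\omega(\rho)\rho/\xi$. By (2), $\dot y<0$ at $y=\alpha/\beta$. At $y=3/k$ we have $\gamma-Z\ge1/(4k)$, so $\dot y>0$ if $\rho_0$ is large.

The initial values that leave $I$ backwards through its two ends therefore form disjoint, nonempty, relatively open subsets of $I$. So some solution keeps $y\in I$ on all of $(0,\rho]$. It has $f=O(\xi^{3/k})$, and hence $J(0)=0$.

This solution is unique. Otherwise two of them satisfy $f_1>f_2$ on a maximal interval $(\rho',\rho)$. Since $pZ_0<\alpha$, (3) shows that $J_1-J_2$ is strictly increasing there. But $J_1-J_2$ is $\ge0$ at $\rho'$ and $\le0$ at $\rho$.

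Call this solution $f_\rho$. The map $\rho\mapsto y(\rho)\in I$ has a closed graph, so it is continuous.

On $(0,\rho]$, (2) gives $\dot\gamma\le C-ce^{-s}\gamma$. Since $\gamma$ is bounded, this forces $0\le\gamma\le(C/c)e^s$. So $y-\alpha/\beta$ is integrable at $s=-\infty$, and $f_\rho$ has type C.

**Step 2: $f_{\rho_0}$ crosses when $p$ is close to $m$.** Let $p\uparrow m$ along any sequence. By (3), a subsequence converges in $C^1_{\rm loc}(0,\rho_0]$, in terms of $F$, to a nonnegative solution for $p=m$.

The limit satisfies $f^k\le Z_0\rho_0^{-\sigma}$, with equality at $\rho_0$, and $\Delta F\ge F^{1/m}/(2k)$. For large $\rho_0$, Lemma 5 gives $F=F'=0$ at $\rho_0-1$, so $\mathcal E=0$ there.

Also $q>0$ and $q_r>0$ for $\xi\ge\rho_0-1$. So $\mathcal E$ is positive and increasing from $\rho_0$ on. By (E3) and (E1), the limit datum at $\rho_0$ crosses. Since crossing is open, the claim follows.

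Fix such a $p$. Constants may now depend on $p$, but not on $\rho$.

**Step 3: $Z\le C$ on every $f_\rho$.** The rate
$$\lambda=\dot Z/Z=\sigma+(p-1)y=\frac{1-(p-1)\gamma}{\beta}$$
is less than $1/\beta$. For $\xi\ge\rho$ we have $\zeta\ge Z_0\rho_0^2/m$. Wherever $Z>2/(p-1)$ and $\lambda\ge0$, we have $\gamma\le Z/2$, and so
$$\dot y\le\frac{(N-2)^2}{4m}-\frac\zeta2\le-1.$$
Thus, on each component of $\{Z>2/(p-1)\}$, $Z$ can increase only on an initial $s$-interval of length at most $1/(\beta(p-1))$. This bounds $Z$.

**Step 4: if $f_\rho$ crosses, then $R\le C$.** The function $Y=-v'/\xi=-y/\omega$ satisfies
$$\dot Y=\omega Y(Y-\beta)-NY+Z-\alpha.$$
It is negative at $\rho$ and tends to $+\infty$ at $R$. At the last point $\xi_2$ where $Y=\beta/2$, the inequality $\dot Y\ge0$ gives $\beta^2\omega/4\le Z\le C$.

Since $\xi^\mu=m^\theta Z\omega^\theta$, the point $\xi_2$ is bounded. So is $v(\xi_2)$, because $Z\le C$ and $\xi_2\ge\rho_0$. Beyond $\xi_2$ we have $v'\le-\beta\xi/2$, which bounds $R$.

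Suppose that no $f_\rho$ has an interface. By (4), $R$ is then continuous in $\rho$. It is finite at $\rho_0$ and always exceeds $\rho$, so it takes arbitrarily large finite values. This contradicts Step 4. ∎

### 5.3. Proof of (b)

Take $p=m$, $\sigma=\sigma_c$ and $N\le3$. Then $q\ge1$ and $\mathcal E$ is nonincreasing. Let $\mathcal N$ be the open set of $a>0$ for which $f_a$ has $\mathcal E<0$ somewhere. By (E1), $R=\infty$ for $a\in\mathcal N$.

*The set $\mathcal N$ is nonempty.* For $N=1$, $\mathcal E$ is constant, and it is negative for small $a$.

Let $N=2,3$. As long as $Z\le1/(2k)$, (3) gives $0\le F'\le\xi f/(kN)$, and hence $f^k\le a^k+\xi^2/(2mN)$. For small $a$, these bounds therefore hold on a fixed interval $[0,\delta]$.

As $a\to0$, a subsequence converges to a nonnegative solution to which (E2) applies. By Lemma 5 and the positivity of $f_a$, this limit is not identically zero. Since $q_r<0$, its energy at $\delta$ is negative. The same then holds for some $f_a$.

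*For large $a$, $f_a$ crosses.* The function $G=F/a^m$ solves
$$\Delta G+\xi^\sigma G=k^{-1}a^{-k}G^{1/m},\qquad G(0)=1.$$
The limit problem as $a\to\infty$ is a Bessel equation, whose solution has a simple first zero.

Hence $a_1=\sup\mathcal N$ is finite and does not belong to $\mathcal N$. For $a\ge a_1$, (E3) applies on $(0,R)$.

The flux satisfies $J(0)=0\ge J(R)$, and $J'$ has the sign of $1-W$. So $W>1$ somewhere. By concavity of $\phi$, there is exactly one point $\xi_1(a)$ with $W=1$ and $W_r<0$, and the datum of $f_a$ there lies in $\mathcal D$.

The function $\xi_1(a)$ is continuous, and it extends continuously to $a$ slightly below $a_1$. By Lemma 6 these data remain in $\mathcal D\cup\mathcal T$. Those with $a\in\mathcal N$ lie in $\mathcal T$, since $R=\infty$.

We thus obtain an admissible path, parametrized by a compact interval of values of $a$. For $(p,\sigma)$ near $(m,\sigma_c)$, the data of $f_a$ at the same points $\xi_1(a)$ form a nearby path. Lemma 6 gives a type A profile. ∎

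### 5.4. Proof of (c)

Let $N\in\{2,3\}$ and $p=m$, and consider the type B solution for $\sigma\ge\sigma_c$. By (E2), $\mathcal E(0+)=0$.

Let $U=(kZ)^{m/k}$ be the function $V$ of (9) with $\tau=\sigma$. In formulas involving $U$, the symbols $r,d,e$ refer to this choice, so $d\le0<e$. Put
$$H=\tfrac12U_r^2+\tfrac12U^2-\tfrac m{m+1}U^{1+1/m}+H_0,\qquad H_0=\tfrac k{2(m+1)}.$$
Then $H\ge0$, with equality only at $(U,U_r)=(1,0)$. Moreover,
$$\Big(H+\frac{eU^2}{2r^2}\Big)_r=-\frac drU_r^2-\frac e{r^3}U^2. \tag{11}$$

**Step 1: at $\sigma=\sigma_c$, $U-1$ changes sign infinitely often.** Here $U=W$, and $\mathcal E$ decreases strictly from $0$. So $R=\infty$, $U$ is bounded, and $H\to H_\infty\in[0,H_0)$.

Suppose $H_\infty=0$, so that $U\to1$. If $U\le1$ everywhere, then $f$ increases by (3), and $U\to\infty$ because $\sigma_c>0$. So $U$ attains a maximum $U_1>1$ at some $r_1$.

The function $H+e(U^2-U_1^2)/(2r^2)$ has derivative $e(U_1^2-U^2)/r^3\ge0$. Hence $H_\infty\ge H(r_1)>0$, a contradiction.

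Thus $0<H_\infty<H_0$. Translates of $U$ converge along a subsequence to a nonconstant positive periodic solution of $U_{rr}+U=U^{1/m}$. Such a solution oscillates about $1$.

**Step 2: the oscillations cannot die out.** Since $U^2\le C(1+H)$, (11) gives
$$1+H(r)\ge(1+H(r_0))\,e^{-C/r_0^2}\qquad(r\ge r_0),$$
uniformly for $\sigma\in[\sigma_c,\sigma_c+1]$.

So we can choose $\xi_0$ large, and then $\bar\sigma>\sigma_c$, such that for all $\sigma\in[\sigma_c,\bar\sigma]$,
$$R>\xi_0,\qquad U(\xi_0)\ne1,\qquad H\ge H_\infty/2\ \text{ on }[\xi_0,R).$$
At each zero of $U-1$ beyond $\xi_0$ we then have $|U_r|\ge\sqrt{H_\infty}$. The derivative $f'$ has the sign of $U_r-\frac{2\nu}{(\sigma+2)r}U$. For large $\xi_0$, it therefore has the sign of $U_r$ at these zeros.

**Step 3: $R<\infty$ for $\sigma\in(\sigma_c,\bar\sigma]$.** Now $q>0$ decreases up to a point $\xi_q(\sigma)$ and increases afterwards. By (10), $\mathcal E$ is negative up to $\xi_q$ and increasing afterwards. By (E1), $R>\xi_q$.

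Suppose $R=\infty$. By (E3), $\mathcal E<0$ everywhere, so
$$U^{k/m}\le qW^{k/m}<\frac{2m}{m+1}.$$
By (9), $U_r$ and $U_{rr}$ are also bounded for large $r$. Since $d<0$, (11) gives $\int^\infty U_r^2\,dr/r<\infty$.

So along a sequence of intervals of length $2$ going to infinity, $U$ converges in $C^1$ to a constant, which must be $0$ or $1$. Lemma 5 excludes $0$, and Step 2 excludes $1$.

A degenerate critical point of $f$ would have $U=1$, so by Step 2 there is none beyond $\xi_0$. Hence, for $\sigma\in(\sigma_c,\bar\sigma]$, every datum of this solution with $\xi_1\ge\xi_0$ and $f'(\xi_1)<0$ lies in $\mathcal D\cup\mathcal T$.

**Step 4: crossing after exactly $j$ oscillations.** Let $O_j$ be the set of $\sigma\in[\sigma_c,\bar\sigma]$ for which $U-1$ has at least $j$ downward zeros in $(\xi_0,R)$. Let $\xi_j(\sigma)$ be the $j$-th of them.

By Step 2, $O_j$ is relatively open and $\xi_j$ is continuous on it. By Step 1, $\sigma_c\in O_j$. By Step 3, $\bar\sigma\notin O_j$ for large $j$. For such $j$, the component of $\sigma_c$ in $O_j$ is an interval $[\sigma_c,\hat\sigma_j)$ with $\hat\sigma_j\notin O_j$.

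*Claim: for $\sigma<\hat\sigma_j$ close to $\hat\sigma_j$, the datum at $\xi_j(\sigma)$ lies in $\mathcal X$.*

Let $\hat R=R(\hat\sigma_j)<\infty$, and let $\sigma\uparrow\hat\sigma_j$. The limit solution has fewer than $j$ downward zeros, and all its zeros are simple. So $\liminf\xi_j(\sigma)\ge\hat R$.

The limit has $U(\hat R)=0$, whereas $U(\xi_j(\sigma))=1$. The uniform Lipschitz bound therefore gives $\xi_j(\sigma)\ge\hat R+2\delta$ for a fixed $\delta>0$.

Since $F>0$ on $[\hat R,\hat R+2\delta]$, Lemma 5 bounds its maximum there from below. We also have $\hat R>\xi_q(\hat\sigma_j)$. By the Lipschitz bound and (10), $\mathcal E$ increases on this interval by at least a fixed positive amount.

On the other hand, $\mathcal E(\hat R)\ge\mathcal E(\xi')$ for $\xi'<\hat R$ close to $\hat R$. Let $\sigma\uparrow\hat\sigma_j$ and then $\xi'\uparrow\hat R$. By (E1), we get $\liminf\mathcal E(\hat R)\ge0$.

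So for $\sigma$ close to $\hat\sigma_j$, the energy is positive and increasing from $\xi_j(\sigma)$ on. At $\xi_j(\sigma)$, the function $W=\xi^{-m(\sigma-\sigma_c)/k}U$ is decreasing. By (E3) it keeps decreasing, hence so does $f$. By (E1) the solution crosses. This proves the claim.

**Step 5: conclusion.** For each large $j$, choose $\sigma'_j\in(\sigma_c,\hat\sigma_j)$ as in the claim.

Between two downward zeros of $U-1$ there is an upward one, where $f'>0$. Hence $\sigma'_j\notin O_{j+1}$, and
$$\sigma'_{j+1}<\hat\sigma_{j+1}\le\sigma'_j.$$
For the same reason, when $\sigma=\sigma'_{j+1}$ the datum at $\xi_j(\sigma)$ lies in $\mathcal T$.

So the data at $\xi_j(\sigma)$, for $\sigma\in[\sigma'_{j+1},\sigma'_j]$, form an admissible path. For $p$ close to $m$, the data of the type B solutions at the same points form a nearby path. By Lemma 6, $\Sigma_B$ meets $(\sigma'_{j+1},\sigma'_j)$.

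These open intervals are disjoint. Using $n$ consecutive values of $j$ proves (c). ∎

**Remark.** At $\sigma=\sigma_c$, the quantity $f^k/\xi^2$ is increasing at the distant upward zeros of $U-1$, and this persists for $p$ close to $m$. The monotonicity asserted in Lemma 6.1 of the arXiv version of [1] therefore fails in this range. That lemma is not used here.

**What remains open.** The conjecture is not decided here for $N\ge4$ with $p>1$, nor for $N\le3$ with $p>1$ away from $m$. Theorem 1 does not quantify how close $p$ must be to $m$.
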